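# Linear observables and logarithmic Sobolev inequalities out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of a diffusion on $\mathbb R^d$ with additive noise and a monotone drift which need not be a gradient. First, we show that its log-Sobolev constant is at most $C\ln^8(2d)$ times the subgaussian constant of its one-dimensional marginals. No density, reference measure or positive curvature is used. Second, we show that this factor cannot be replaced by a constant: there are strongly monotone drifts whose steady states have subgaussian constant at most $1$ and arbitrarily large Poincaré constant. Hence the Kannan–Lovász–Simonovits theorem and its log-Sobolev analogue both fail without detailed balance.

## 1 Introduction

### 1.1 Overview

For a probability measure $\mu$ on $\mathbb R^d$ with mean $\bar x$, let $C_{\rm LS}$, $C_{\rm P}$ and $C_{\rm G}$ be the best constants in
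$$\operatorname{Ent}_\mu(f^2)\le 2C_{\rm LS}\,\mu(|\nabla f|^2),\qquad \operatorname{Var}_\mu(f)\le C_{\rm P}\,\mu(|\nabla f|^2),\qquad \ln\mu\big(e^{\theta\cdot(x-\bar x)}\big)\le \tfrac12C_{\rm G}|\theta|^2 .$$
The first is the logarithmic Sobolev inequality (LSI). Both $C_{\rm P}$ and $C_{\rm G}$ lie between $\|\operatorname{Cov}\mu\|_{\rm op}$ and $C_{\rm LS}$. We are interested in the case where $\mu$ is invariant for
$$dX_t=b(X_t)\,dt+\sqrt2\,dB_t. \tag{1}$$
When $b$ is not a gradient, $\mu$ is a non-equilibrium steady state, and its density is in general unknown. We write $\mathcal L=b\cdot\nabla+\Delta$ for the generator, $P_t$ for the semigroup and $R_b=-(\nabla b+\nabla b^T)/2$ for the curvature.

If $R_b\ge\rho>0$, then $C_{\rm LS}\le1/\rho$, with or without reversibility [6]. Monmarché and Wang [19] raised the problem of quantitative LSI for steady states beyond this case, and treated perturbations of explicit measures and drifts that contract outside a compact set. See [10, 13, 17, 18] for related results, and [14] for transition laws of gradient diffusions. The general criteria in this literature rest on a perturbative structure or on a contraction rate of the dynamics.

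At equilibrium, a different principle is available. If $b=-\nabla V$ with $V$ convex, linear observables determine the constants:
$$C_{\rm P}\le C\,\|\operatorname{Cov}\mu\|_{\rm op},\qquad C_{\rm LS}\le C\,C_{\rm G}, \tag{2}$$
with $C$ universal. The first bound is the conjecture of Kannan, Lovász and Simonovits [11], recently proved in [3, 5, 22]; see also [16]. The second was conjectured by Bizeul [4] and proved in [21].

Out of equilibrium, the counterpart of convexity is that $b$ is *monotone*, meaning $R_b\ge0$. We show that the second bound in (2) then holds up to logarithms of the dimension, and that neither bound holds with a universal constant.

The results are stated in the rest of this section and proved in Sections 2 and 3. A construction on white noise is deferred to Appendix A.

We write $\|\cdot\|$ for the Hilbert–Schmidt norm and $\Pi_E$ for the orthogonal projection onto $E$. A smooth monotone field $G$ is truncated by
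$$G^{[r]}(\xi)=\chi(\xi/r)\,G(\xi)-Cr\,\nabla\omega(\xi/r). \tag{3}$$
Here $\chi$ is a radial cutoff, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. The function $\omega$ is radial and convex with bounded derivatives, vanishes for $|\xi|\le1$, and has $\nabla^2\omega\ge \mathrm{Id}$ for $2\le|\xi|\le3$. For $C$ large, $G^{[r]}$ is bounded and monotone, and equals $G$ for $|\xi|\le r$. If $G$ is odd and Lipschitz, so is $G^{[r]}$, uniformly in $r$.

### 1.2 A criterion based on linear observables

**Theorem 1.** *Let $b\in\mathcal C^\infty(\mathbb R^d,\mathbb R^d)$ be monotone and let $\mu$ be an invariant probability measure of (1). Then, for a universal constant $C$,*
$$C_{\rm G}(\mu)\le C_{\rm LS}(\mu)\le C\ln^8(2d)\,C_{\rm G}(\mu).$$

In particular, relative entropy decays along (1) at rate at least $c/(C_{\rm G}\ln^8(2d))$, whatever the size of the irreversible part of the drift.

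**Example 1.** Consider the competing modes
$$b_i(x)=-x_i\sum_jA_{ij}x_j^2,\qquad A_{ii}=1,\quad A_{ij}\ge0,\quad A+A^T\succeq0 .$$
This drift is monotone, and it is a gradient only if $A$ is symmetric.

By one-dimensional comparison, the steady state can be coupled so that $|X_i|\le|Y_i|$, where the $Y_i$ are independent with density proportional to $e^{-y^4/4}$. Since $\mu$ is invariant under sign changes,
$$\mathbb E e^{\theta\cdot X}=\mathbb E\prod_i\cosh(\theta_iX_i)\le\mathbb Ee^{\theta\cdot Y}.$$
Theorem 1 gives $C_{\rm LS}\le C\ln^8(2d)$, uniformly in $A$.

Here the curvature vanishes at the origin. For $b_i=-x_i(x_i^2+x_{i+1}^2)$ on a cycle, contraction at rate $\rho$ beyond distance $R$ requires $R^2\ge2\rho d$.

### 1.3 Failure of the dimension-free bounds

Call $b$ *regular* if it is smooth, all its derivatives are bounded, and $R_b\ge\rho$ for some $\rho>0$.

**Theorem 2.** *For every $T>0$ there are a dimension $d$ and a regular drift on $\mathbb R^d$ whose steady state satisfies*
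$$\|\operatorname{Cov}\mu\|_{\rm op}\le C_{\rm G}(\mu)\le1,\qquad C_{\rm LS}(\mu)\ge C_{\rm P}(\mu)\ge T.$$

The proof is an induction on $T$. For a regular $b$ with steady state $\mu$, set
$$\kappa(b,\Psi)=\frac{\mu\big(\|\nabla^2\Psi\|^2+\nabla\Psi\cdot R_b\nabla\Psi\big)}{\mu(|\nabla\Psi|^2)}=-\frac{\mu(\nabla\Psi\cdot\nabla\mathcal L\Psi)}{\mu(|\nabla\Psi|^2)}. \tag{4}$$
The second equality is Bochner's formula. If $\Psi$ is bounded with bounded derivatives, multiplying it by a wide radial cutoff changes $\kappa$ arbitrarily little. We do this without comment.

We say that $\mathsf P(T)$ holds if there are a regular $b$, a function $\Psi\in\mathcal C_c^\infty$ and a finite group $\mathsf G\subset O(d)$ such that:

- $\mathsf G$ commutes with $b$, leaves $\Psi$ invariant and fixes no non-zero vector;
- $C_{\rm G}(\mu)<1$ and $\kappa(b,\Psi)<1/T$.

A *$T$-model* is an odd regular drift $b$ on a product space $\mathbb R^n\times\mathbb R^m\ni(x,u)$ such that $R_b\ge T^{-1}\Pi_{\mathbb R^m}$ and the stationary law of $x$ has $C_{\rm G}\le1/200$. We call $x$ *visible* and $u$ *hidden*. Hidden variables may have a large variance, but they must be damped at rate $1/T$.

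**Proposition 3.** *Assume $\mathsf P(T)$. Suppose that some $T$-model $b$ and some even $\Psi\in\mathcal C_c^\infty(\mathbb R^n)$ of its visible variables satisfy $\kappa(b,\Psi)<1/T'$. Then $\mathsf P(T')$ holds.*

**Proposition 4.** *For every $T\ge1/5$, such a model and such a function exist with $T'=T+1/2000$.*

*Proof of Theorem 2.* Taking $b(x)=-2x$ on $\mathbb R$ and a truncation of $x^2$ gives $\kappa$ close to $4$, so $\mathsf P(1/5)$ holds. By the two propositions, $\mathsf P(T)$ holds for all $T$.

The vector $\mu(\nabla\Psi)$ is fixed by $\mathsf G$, so it vanishes. The Poincaré inequality applied to the components of $\nabla\Psi$ then gives $1\le C_{\rm P}\,\kappa(b,\Psi)$. ∎

**Remark 1.** Several ingredients have precedents. Coupling a new coordinate to an average over many independent copies is the suspension of Bizeul, Klartag and Lehec [5]. The folding in Appendix A is in the spirit of convex integration [9]. The matrices $S_s$ below are truncations of the Stein kernel of Nourdin and Peccati [20]. An iteration whose losses are means of gradients is central to the work of Song and Zhang [22]. Lemma 5 is due to E. Milman [15] in the reversible case, and we adapt Ledoux's semigroup proof [12].

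**Remark 2.** The exponent $8$ is not optimized, and the proof of Theorem 2 gives no useful bound on $d$. The exact growth of the best factor in Theorem 1 remains open. We treat neither negative curvature nor degenerate noise.

## 2 Proof of the criterion

The lower bound in Theorem 1 is Herbst's argument. For the upper bound, assume $\sigma^2:=C_{\rm G}(\mu)<\infty$.

Let $\phi_{s,t}$ be the stochastic flow of (1) and $J_{s,t}=\nabla\phi_{s,t}(X_s)$. Monotonicity gives $\|J_{s,t}\|_{\rm op}\le1$. We work with functions $F=e^g$, where $g$ is $\mathcal C^1$ and Lipschitz, and put $I(F)=\mu(|\nabla F|^2/F)$. Then $I(P_tF)$ is non-increasing in $t$, and
$$\operatorname{Ent}(F)-\operatorname{Ent}(P_tF)=\int_0^tI(P_sF)\,ds .$$

Let $\Phi$ be the normal distribution function and $\mathcal I=\Phi'\circ\Phi^{-1}$. We use Wang's Harnack inequality [23] and the local inequalities of Bakry and Ledoux [1, 2]:
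$$(P_tf(x))^p\le P_t(f^p)(y)\exp\frac{p|x-y|^2}{4(p-1)t}\qquad(f\ge0,\ p>1), \tag{5}$$
$$\mathcal I(P_tf)\le P_t\sqrt{\mathcal I(f)^2+2t|\nabla f|^2},\qquad \sqrt{2t}\,|\nabla P_tf|\le\mathcal I(P_tf)\qquad(0\le f\le1). \tag{6}$$
These are pointwise statements at finite time. Their proofs use $R_b\ge0$ and no symmetry, and (3) removes any growth condition on $b$.

### 2.1 From concentration to LSI

Let $K$ be the best constant such that $\operatorname{Ent}(e^g)\le K\beta^2\mu(e^g)$ whenever $|\nabla g|\le\beta$.

**Lemma 5.** *We have $K<\infty$ and $C_{\rm LS}\le C_0K$, for a universal $C_0\ge1$.*

*Proof.* If $\nu=e^g\mu$ is a probability measure, Jensen's inequality gives
$$\operatorname{Ent}(e^g)\le\nu(g)-\mu(g)\le\beta\,\mathcal W_1(\nu,\mu). \tag{7}$$
Since $\mu(e^{|x-\bar x|^2/4\sigma^2})\le2^{d/2}$, the measure $\mu$ satisfies a $T_1$ transport inequality [7]. Hence $K<\infty$.

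Let $A$ have measure $v\in(0,1/2]$. Take $t=8K$, $g=\Phi^{-1}(P_t\mathbf 1_A)$ and $M=-\mu(g)$. By (6), $g$ is $(2t)^{-1/2}$-Lipschitz and the boundary measure of $A$ satisfies $\sqrt{2t}\,\mu^+(A)\ge\mu(\Phi'(g))$.

Herbst's argument gives $\mu(|g+M|\ge r)\le2e^{-4r^2}$. As $v=\mu(\Phi(g))$, it follows that $M\ge-2$ and $v\ge\Phi(-M-1)/2$.

If $M$ is below a large universal constant, then $\mu(\Phi'(g))\ge c$. Otherwise $\mu(g>-M/2)\le2e^{-M^2}\le v/2$. Using $\Phi'(z)\ge|z|\Phi(z)$ for $z\le0$, we then get $\mu(\Phi'(g))\ge Mv/4$.

In both cases $\mu^+(A)\ge cK^{-1/2}v\sqrt{\ln(1/v)}$. This Gaussian isoperimetric inequality implies $C_{\rm LS}\le C_0K$; see [15]. ∎

### 2.2 Resampling the noise

Fix $\tau>0$ and $0<\epsilon\le10^{-4}$, and put $\eta=\epsilon^2$. Let $X_0\sim\mu$, and let $\tilde B$ be an independent Brownian motion. Denote by $X^r$ and $J^r$ the solution and Jacobians started from $X_0$ and driven by $rB+\sqrt{1-r^2}\tilde B$. Define
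$$S_s=\frac1{\eta s}\int_{1-\eta}^1\int_0^sJ^r_{u,s}J_{u,s}^T\,du\,dr .$$
Then $\|S_s\|_{\rm op}\le1$, and $(S_s,X_s)$ is independent of the increments of $B$ after time $s$.

For $s\le t$, Gaussian integration by parts gives
$$\frac d{dr}\mathbb E[\varphi(X_t)f(X^r_s)]=2\,\mathbb E\int_0^s\nabla f(X_s^r)\cdot J^r_{u,s}J_{u,t}^T\nabla\varphi(X_t)\,du. \tag{8}$$
Taking $f$ linear and $t=s$ yields
$$2\eta s\,\mathbb E[S_s\nabla\varphi(X_s)]=\mathbb E[\varphi(X_s)(X_s-X_s^{1-\eta})].$$
Both $X_s$ and $X_s^{1-\eta}$ have law $\mu$. A change of probability with relative entropy $H$ moves each of their means by at most $\sigma\sqrt{2H}$. Applying the identity to $\varphi>0$, and then to linear $\varphi$, we obtain
$$\big|\mathbb E[S_s\nabla\varphi(X_s)]\big|^2\le\frac{2\sigma^2}{\eta^2s^2}\,\mu(\varphi)\operatorname{Ent}(\varphi),\qquad\|\mathbb ES_s\|_{\rm op}\le\frac{\sigma^2}{\eta s}. \tag{9}$$

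So $S_s$ is small on average for large $s$. The next lemma shows that it nevertheless acts almost as the identity on slowly decaying gradients.

**Lemma 6.** *Let $\mu(F)=1$, $I=I(F)$ and $D=I-I(P_\tau F)$. Put $\mathbb Q=F(X_\tau)\mathbb P$, $w_s=J_{s,\tau}^T\nabla\ln F(X_\tau)$ and $e(s)=\mathbb E^{\mathbb Q}|w_s-S_sw_s|^2$. Then*
$$\int_0^\tau e(s)\,ds\le8\tau(D+\epsilon I).$$

*Proof.* Fix $t\le(1-\epsilon)\tau$ and put $h=\tau-t$. Set
$$A_t^r=\int_0^tJ^r_{u,t}w_u\,du,\qquad a_t^2=\frac1\eta\int_{1-\eta}^1\mathbb E^{\mathbb Q}|A^r_t|^2dr\le t^2I .$$
Let $\nu^r$ be the law of $X^r_t$ under $\mathbb Q$, so that $\nu^1=(P_hF)\mu$. We bound $\Delta=\mathcal H(\nu^1|\mu)-\mathcal H(\nu^{1-\eta}|\mu)$ from both sides, where $\mathcal H$ is the relative entropy.

*Lower bound.* Under $\mathbb Q$, the pair $(X_0,B|_{[0,t]})$ has relative entropy $\operatorname{Ent}(P_hF)$, and $X_0$ has relative entropy $\operatorname{Ent}(P_\tau F)$. The difference is at least $t(I-D)$. By the Gaussian LSI, conditionally on $X_0$, resampling with correlation $r$ multiplies this difference by at most $r^2$. By data processing,
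$$\Delta\ge(2\eta-\eta^2)\,t\,(I-D).$$

*Upper bound.* Let $k=P_h(F\ln F)/P_hF-\ln P_hF$, so that $\nu^1(k)\le hI$. Jensen's inequality gives $p\ln P_h(F^{1/p})\ge\ln P_hF-(p-1)k$. Apply (5) to $F^{1/p}$ and optimize in $p$:
$$\ln P_hF(y)\ge\ln P_hF(x)-|x-y|\sqrt{k(x)/h}-\frac{|x-y|^2}{4h}.$$
Since $\mathcal H(\nu|\mu)\ge\nu(\ln P_hF)$ for every $\nu$, we deduce
$$\Delta\le\sqrt I\,W+\frac{W^2}{4h},\qquad W=\mathcal W_2(\nu^1,\nu^{1-\eta}).$$
By (8), $r\mapsto\nu^r$ solves the continuity equation with velocity $2\mathbb E^{\mathbb Q}[A_t^r\mid X_t^r]$. Hence $W\le2\eta a_t$.

Comparing the two bounds, and using $h\ge\epsilon\tau$, we find
$$\sqrt I\,a_t\ge t(I-D-\epsilon I).$$

Monotonicity gives $\partial_s|A_s^r|^2\le2A^r_s\cdot w_s$, and the average of $A_s^r$ over $r$ is $sS_sw_s$. Also $e(s)\le2I-2\mathbb E^{\mathbb Q}[w_s\cdot S_sw_s]$. Therefore
$$m(t):=\int_0^ts\,e(s)\,ds\le t^2I-a_t^2\le2t^2I-2t\sqrt I\,a_t\le2t^2(D+\epsilon I).$$
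Thus $\int_0^te=m(t)/t+\int_0^tm(s)s^{-2}ds\le4t(D+\epsilon I)$. On $[(1-\epsilon)\tau,\tau]$, use $e\le4I$. ∎

### 2.3 Revealing the noise

Fix $\beta>0$. A *family* is a collection $\mathbf F=(F_a)$, indexed by a probability space, with $|\nabla\ln F_a|\le\beta$ and $\mathbb E_a\mu(F_a)=1$. Define
$$H(\mathbf F)=\mathbb E_a\operatorname{Ent}(F_a),\qquad M_{\mathbf F}=\mathbb E_a\frac{\nabla F_a\nabla F_a^T}{F_a},\qquad I(\mathbf F)=\mu(\operatorname{tr}M_{\mathbf F})\le\beta^2 .$$
For a parameter $\alpha>0$, we also use the matrix entropy
$$\mathcal N(\mathbf F)=\mu\big(\operatorname{tr}\psi(M_{\mathbf F})\big),\qquad\psi(z)=\int_0^z\ln(1+u/\alpha)\,du .$$

There are two ways to evolve a family. *Averaging* gives $P_\tau\mathbf F=(P_\tau F_a)$. *Revealing* gives $\mathsf R\mathbf F=(F_a\circ\phi_{0,\tau})$, where the Brownian path becomes part of the index. By Cauchy–Schwarz, $M_{P_\tau\mathbf F}\le M_{\mathsf R\mathbf F}$. Neither operation increases $I$.

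**Lemma 7.** *Neither operation increases $\mathcal N$. Write $I=I(\mathbf F)$, and assume that $I(P_\tau\mathbf F)\ge(1-\epsilon)I$ and $\tau\ge4\sigma^2/\epsilon^2$. Then*
$$H(\mathbf F)-H(\mathsf R\mathbf F)\le33\epsilon\tau I+\frac{4\sigma^2H(\mathbf F)}{\epsilon^5\tau}. \tag{10}$$
*If moreover $\alpha d\le I/10$, then*
$$\mathcal N(\mathbf F)-\mathcal N(\mathsf R\mathbf F)\ge\frac{\tau I}{25\,C_{\rm LS}}. \tag{11}$$

*Proof.* Let $\varphi_s=F_a\circ\phi_{s,\tau}$. The matrix of this family is
$$M_s(x)=\mathbb E[J_{s,\tau}^TM_{\mathbf F}(X_\tau)J_{s,\tau}\mid X_s=x].$$
It is smooth for $s<\tau$ by interior parabolic regularity, and it solves $(\partial_s+\mathcal L)M_s+\nabla b^TM_s+M_s\nabla b=0$.

Put $Y_s=\sqrt{M_s+\alpha}-\sqrt\alpha$. Then
$$(\partial_s+\mathcal L)\operatorname{tr}\psi(M_s)=2\operatorname{tr}\big(R_bM_s\psi'(M_s)\big)+\sum_i\operatorname{tr}\big(\partial_i[\psi'(M_s)]\,\partial_iM_s\big)\ge4\|\nabla Y_s\|^2 .$$
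The last step is the inequality $\frac{\ln z-\ln z'}{z-z'}\ge\frac4{(\sqrt z+\sqrt{z'})^2}$, used in an eigenbasis of $M_s$.

We apply Itô's formula. Localization is justified because $\operatorname{tr}M_s(X_s)$ is dominated by the square-integrable martingale $\beta^2P_{\tau-s}(\mathbb E_aF_a)(X_s)$. With the Poincaré inequality applied entrywise, we get
$$\mathcal N(\mathbf F)-\mathcal N(\mathsf R\mathbf F)\ge\frac4{C_{\rm LS}}\int_0^\tau\operatorname{Var}_\mu(Y_s)\,ds. \tag{12}$$
As $\operatorname{tr}\psi$ is increasing, the first claim follows.

By homogeneity and independence, Lemma 6 summed over the family reads
$$\int_0^\tau e(s)\,ds\le16\epsilon\tau I,\qquad\text{where now }\ e(s)=\mathbb E\big\|(\mathrm{Id}-S_s)M_s(X_s)^{1/2}\big\|^2 .$$

*Proof of (10).* By the chain rule, $H(\mathbf F)-H(\mathsf R\mathbf F)$ is the mean over $a$ of the entropy of $\mu(\varphi_0)$, viewed as a function of $B$. In the filtration generated by the increments after time $s$, the associated martingale is $\mu(\varphi_s)$, with Clark–Ocone integrand $\sqrt2\,\mu(\nabla\varphi_s)$. Hence
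$$H(\mathbf F)-H(\mathsf R\mathbf F)=\int_0^\tau\mathbb E\,\frac{|\mu(\nabla\varphi_s)|^2}{\mu(\varphi_s)}\,ds .$$
The integrand is at most $I$, which suffices for $s\le\epsilon\tau$.

For larger $s$, condition on $\varphi_s$ and split $\nabla\varphi_s(X_s)$ using $\mathrm{Id}=(\mathrm{Id}-S_s)+S_s$. By Cauchy–Schwarz, (9) and $\mathbb E\operatorname{Ent}(\varphi_s)\le H(\mathbf F)$, the integrand is at most $2e(s)+4\sigma^2H(\mathbf F)/(\eta s)^2$. Integrating gives (10).

*Proof of (11).* For $s\ge\tau/2$, (9) gives $\|\mathbb ES_s\|_{\rm op}\le1/2$. With $Y=Y_s(X_s)$ and $\bar Y=\mathbb EY$,
$$(\mathrm{Id}-\mathbb ES_s)\bar Y=\mathbb E[(\mathrm{Id}-S_s)Y]+\mathbb E[S_s(Y-\bar Y)].$$
Since $Y_s^2\le M_s$, we get $\|\bar Y\|\le2\sqrt{e(s)}+2\sqrt{\operatorname{Var}Y}$. Therefore $\mathbb E\|Y\|^2\le9\operatorname{Var}Y+8e(s)$.

On the other hand, $Y_s^2\ge M_s/2-\alpha$, so $\mathbb E\|Y\|^2\ge(1-\epsilon)I/2-\alpha d$. Integrating over $[\tau/2,\tau]$ gives $\int\operatorname{Var}_\mu(Y_s)ds\ge\tau I/90$, and (12) concludes. ∎

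### 2.4 Conclusion

*Proof of Theorem 1.* Put $T=C_{\rm LS}$, which is finite by Lemma 5, and $\delta=1/(4C_0)$. Let $\epsilon=c/\ln(2d)$, where $c$ is a small universal constant fixed below.

Suppose that $T\ge\sigma^2/(\delta^2\epsilon^8)$. We show that $K\le3\delta T$, which contradicts Lemma 5. Let $\mu(F)=1$ and $|\nabla\ln F|\le\beta$, so that $\operatorname{Ent}(F)\le T\beta^2/2$.

If $T\beta^2>d$, then (7) and the entropy inequality give
$$\operatorname{Ent}(F)\le C\beta\sigma\sqrt{d+\operatorname{Ent}(F)}\le3\delta T\beta^2 .$$

Assume now that $T\beta^2\le d$. Take $\tau=\delta\epsilon T$ and $\alpha=\delta\beta^2/(10d)$. Start from $\mathbf F_0=F$, and set
$$\mathbf F_{n+1}=\begin{cases}P_\tau\mathbf F_n&\text{if }I(P_\tau\mathbf F_n)<(1-\epsilon)I(\mathbf F_n),\\ \mathsf R\mathbf F_n&\text{otherwise.}\end{cases}$$
Let $N$ be the first index with $I(\mathbf F_N)\le\delta\beta^2$.

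We first bound $N$. The mean of the family $\mathbf F_n$ is $P_{n\tau}F$, so $\operatorname{tr}M_{\mathbf F_n}\le\beta^2P_{n\tau}F$. For $n_0=\lceil T\ln(2d)/\tau\rceil$, the LSI gives $\operatorname{Ent}(P_{n_0\tau}F)\le1$. Therefore $\mathcal N(\mathbf F_{n_0})\le C\beta^2\ln(2d)$.

By (11), there are at most $CT\ln(2d)/\tau$ revealing steps between $n_0$ and $N$. There are at most $1+\epsilon^{-1}\ln(1/\delta)$ averaging steps before $N$. Hence $N\tau\le C_1T\ln(2d)$, with $C_1$ independent of $c$.

We now add up the entropy. An averaging step costs at most
$$\tau I(\mathbf F_n)\le\frac\tau\epsilon\big(I(\mathbf F_n)-I(\mathbf F_{n+1})\big).$$
By (10) and the lower bound on $T$, a revealing step costs at most $35\epsilon\tau\beta^2$. Finally, $H(\mathbf F_N)\le\delta T\beta^2/2$. Altogether,
$$\operatorname{Ent}(F)\le T\beta^2\big(\tfrac32\delta+35C_1c\big)\le3\delta T\beta^2$$
for $c$ small enough. ∎

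## 3 Construction of the counterexample

Notation is now local to each subsection. We apply $C_{\rm G}$ to random vectors as well as to their laws.

### 3.1 Hidden variables as collective modes

**Lemma 8.** *Let $Z_k,Z_k^*$ be centered random vectors in $\mathbb R^{d_k}$. Assume that $C_{\rm G}(Z_k^*)\le s$ and*
$$\sup_{|\theta|=1}\mathbb E|\theta\cdot(Z_k-Z_k^*)|\to0,\qquad\ln\mathbb Ee^{\theta\cdot Z_k}\le C(1+|\theta|)+\tfrac s2|\theta|^2\quad\text{for all }\theta,k .$$
*Then $\limsup C_{\rm G}(Z_k)\le s$.*

*Proof.* The last assumption handles $|\theta|\ge M$, with an error $O(1/M)$ in the constant. For unit $\theta$ and $|t|\le M$, all exponential moments are uniformly bounded. So the second derivatives in $t$ of $\ln\mathbb Ee^{t\theta\cdot Z_k}$ and $\ln\mathbb Ee^{t\theta\cdot Z^*_k}$ differ by $o(1)$, uniformly. Integrate twice. ∎

*Proof of Proposition 3.* Let $(b_0,\Psi_0,\mathsf G)$ witness $\mathsf P(T)$, with steady state $\mu_0$ and generator $\mathcal L_0$. Normalize so that $\mu_0(|\nabla\Psi_0|^2)=1$. Put $\kappa=\kappa(b_0,\Psi_0)$ and $h=\mathcal L_0\Psi_0+\kappa\Psi_0$. By (4), $\mu_0(\nabla h\cdot\nabla\Psi_0)=0$.

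**Step 1: the drift.** Write the model as $b=(b_x,b_u)$. The matrix $R_b-\kappa\Pi_{\mathbb R^m}\ge(1-\kappa T)R_b$ is uniformly positive. So for $M$ large, the odd field
$$G(x,u,v)=\big(b_x(x,u),\ b_u(x,u)+\kappa u-v,\ -Mv\big)$$
on $\mathbb R^{n+2m}$ satisfies $R_G\ge\rho_1>0$. Set $G_1=G+(\rho_1x,0,0)$ and
$$G_r=G_1^{[r^2]}-\big(\rho_1x+\Lambda c_r(x),0,0\big),\qquad c_r(x)=\gamma(|x|/r)\,x .$$
Here $\gamma$ is smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The constant $\Lambda\ge100$ is fixed in Step 2.

The new system has variables $x$ and $y=(y_{ji})_{j\le m,\,i\le2k}$, where each $y_{ji}$ lies in the state space of $b_0$. Define $\Theta=(x,U,V)$ by
$$U_j=\frac1{\sqrt{2k}}\sum_i(-1)^i\Psi_0(y_{ji}),\qquad V_j=\frac1{\sqrt{2k}}\sum_i(-1)^ih(y_{ji}).$$
Take the drift
$$\mathbf b=\big(0,(b_0(y_{ji}))_{ji}\big)+\nabla\Theta^T\,G_r(\Theta).$$

The map $\Theta$ is Lipschitz uniformly in $k$. The Hessians of $U_j$ and $V_j$ have operator norm $O(k^{-1/2})$, and the corresponding components of $G_r$ are bounded. Hence $\mathbf b$ is regular for $k\ge k(r)$, with a curvature bound independent of $r,k,\Lambda$.

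The drift commutes with three kinds of maps:

- the action of $\mathsf G$ on any single $y_{ji}$;
- for each $j$, the parity-preserving permutations of $i$;
- the involution which changes the sign of $x$ and exchanges each $y_{j,2i-1}$ with $y_{j,2i}$.

They generate a finite group which leaves $\Psi(x)$ invariant and fixes no non-zero vector. In particular, the steady state is centered, and so is $\Theta$. From now on, $(x,y)$ has the stationary law.

**Step 2: a priori bounds.** The drift $\mathbf b$ differs from $(-(\rho_1+\Lambda)x,(b_0(y_{ji})))$ by at most a constant depending on $r$ and not on $k$. Synchronous coupling gives
$$|(x,y)-(x^0,y^0)|\le C_r\quad\text{a.s.}, \tag{13}$$
where $x^0$ is Gaussian with covariance at most $1/\Lambda$, the $y^0_{ji}$ have law $\mu_0$, and all are independent.

By the curvature bound, $\mathbb Ee^{a|\Theta|^2}\le C$, with $a>0$ and $C$ independent of $r,k,\Lambda$.

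Let $D=(|x|-2r)_+$ and $W=e^{8D^2}$. By (13), the expectations below are finite. The drift of $x$ is $-\Lambda c_r(x)+O(|\Theta|)$, so stationarity gives
$$0\le\mathbb E\big[W\big((C-16\Lambda)D^2+a|\Theta|^2+C\big)\big].$$
Now use $aW|\Theta|^2\le W\ln W+e^{a|\Theta|^2}$ and $W\le WD^2+e^8$. For a large $\Lambda$, which we fix, we get $\mathbb EW\le C$ uniformly in $r$ and $k\ge k(r)$.

**Step 3: comparison with the model.** By Itô's formula,
$$dU_j=\Big(-\kappa U_j+V_j+|\nabla U_j|^2\,G_{r,u_j}(\Theta)+\nabla U_j\cdot\nabla V_j\,G_{r,v_j}(\Theta)\Big)dt+\sqrt2\,|\nabla U_j|\,d\beta_j .$$
The $\beta_j$ are independent Brownian motions, independent of the noise acting on $x$. For fixed $r$, (13) and the law of large numbers give $|\nabla U_j|\to1$ and $\nabla U_j\cdot\nabla V_j\to0$, boundedly and in probability.

Thus $Z=(x,U)$ has the strongly monotone drift $b-(\Lambda c_r,0)$, up to an error of mean square $o_k(1)+Ce^{-ar^4/2}$.

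Let $\bar Z=(\bar x,\bar u)$ be the stationary solution of the model driven by the same Brownian motions. Since $C_{\rm G}(\bar x)\le1/200$, we have $\mathbb E|c_r(\bar x)|^2\le Ce^{-80r^2}$. After enlarging $k(r)$, Itô's formula for $|Z-\bar Z|^2$ gives
$$\mathbb E|Z-\bar Z|^2\le Ce^{-80r^2}\qquad(k\ge k(r)). \tag{14}$$

The $(x,x)$ block of $R_{\mathbf b}$ is uniformly bounded. It equals that of $R_b(Z)$ when $|x|<r$ and $|\Theta|<r^2$. Hence $\kappa(\mathbf b,\Psi)\to\kappa(b,\Psi)$ as $r\to\infty$ with $k\ge k(r)$.

Next, $\theta\cdot x\le|\theta|^2/8+16r^2+4D^2$. Splitting on the event $\{|x-\bar x|\le1\}$ and using (14), we get
$$\mathbb Ee^{\theta\cdot x}\le e^{|\theta|}\,\mathbb Ee^{\theta\cdot\bar x}+Ce^{|\theta|^2/8+16r^2-40r^2}(\mathbb EW)^{1/2}\le Ce^{|\theta|+|\theta|^2/8}.$$
By Lemma 8, we can fix $r$ so that $C_{\rm G}(x)\le1/2$ and $\kappa(\mathbf b,\Psi)<1/T'$ for all $k\ge k(r)$.

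**Step 4: the full subgaussian constant.** Let $y^*$ be a sample of independent variables of law $\mu_0$, independent of $(x,y)$. For each $j$ and each parity of $i$, permute the $y_{ji}$ so as to match the $y^*_{ji}$ optimally in quadratic cost. Then apply an independent uniform element of $\mathsf G$ to each pair $(y_{ji},y^*_{ji})$.

Given $(x,y)$, the matching permutations are uniform. So these operations change neither the law of $(x,y)$ nor that of $(x,y^*)$. The differences $y_{ji}-y^*_{ji}$ are now centered and mutually uncorrelated. By (13) and exchangeability, their second moments tend to $0$ uniformly as $k\to\infty$. Hence
$$\sup_{|\theta|=1}\mathbb E|\theta\cdot(y-y^*)|^2\to0 .$$

Put $s=\max(1/2,C_{\rm G}(\mu_0))<1$. Independence gives $C_{\rm G}(x,y^*)\le s$, and (13) gives $\ln\mathbb Ee^{\theta\cdot(x,y)}\le C_r|\theta|+s|\theta|^2/2$. By Lemma 8, $C_{\rm G}(x,y)<1$ for $k$ large. ∎

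### 3.2 A model made of two transport lines

Take a Gaussian variable $y$ of large variance $T_1$, and let $x$ be a fine sawtooth function of $y$ with slopes $\pm1$. Then $x$ is tiny. Yet a function whose $x$-derivative is $y$ has a gradient of mean square $T_1$ and a Hessian of size $1$. A faint copy $\eta y$ suffices to identify the branch of the sawtooth.

To produce this configuration with an autonomous drift, we need a translation-invariant version. It is proved in Appendix A.

Let $H=L^2(\mathbb R;\mathbb R^2)$. Let $y$ be a white noise of intensity $T_1$, meaning $\mathbb E\langle y,g\rangle^2=T_1|g|_H^2$.

**Lemma 9.** *Let $0<T_2<T_1$. For every small $\eta>0$, there are $q<1$ and orthonormal $g_1,\dots,g_n\in\mathcal C_c^\infty(\mathbb R)$ with the following property. For every $\varepsilon_0>0$, there is an odd map $y\mapsto\mathcal X(y)\in L^\infty(\mathbb R)$, commuting with translations, such that:*

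1. *$|\mathcal X|_\infty\le\varepsilon_0$, and $\mathcal X$ has bounded derivatives of all orders along $H$.*
2. *The map $\mathcal Y=(\mathcal X,\eta y)$ satisfies $|\mathcal Y(y+h)-\mathcal Y(y)|_{L^2}\le q|h|_H$ for $h\in H$.*
3. *There are orthonormal $\tilde g_1,\dots,\tilde g_N\in\mathcal C_c^\infty(\mathbb R;\mathbb R^2)$ and an even $\Psi\in\mathcal C_c^\infty(\mathbb R^{n+N})$ such that $\xi=(\langle\mathcal X,g_i\rangle,\eta\langle y,\tilde g_j\rangle)_{i,j}$ satisfies*
$$\mathbb E\|\nabla^2\Psi(\xi)\|^2<T_2^{-1}\,\mathbb E|\nabla\Psi(\xi)|^2. \tag{15}$$

*Proof of Proposition 4.* Put $s_0=10^{-3}$, $T_1=T+s_0$ and $T_2=T+s_0/2$. Apply Lemma 9, with $\eta$ and then $\varepsilon_0$ so small that
$$2\eta^2T_1+2\varepsilon_0^2\sum_i|g_i|_{L^1}^2<s_0. \tag{16}$$
Let $\mathcal V$ be the span of the functions $(g_i,0)$ and $(0,\tilde g_j)$, so that $\xi=\Pi_{\mathcal V}\mathcal Y$. Fix $\rho>0$ such that (15) still holds with $T_2^{-1}-\rho$ in place of $T_2^{-1}$. This is an open condition on the law of $\xi$.

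**Step 1: a sliding window.** Let $\ell>0$, and let $Q$ be a finite-rank orthogonal projection of $L^2((0,\ell);\mathbb R^2)$. Define
$$\mathcal F(\zeta)=q^{-1}\big(\mathbb E[\mathcal X|_{(0,\ell)}\mid Qy=Q\zeta],\ \eta Q\zeta\big)\in L^2((0,\ell);\mathbb R^3).$$
This map is odd, $1$-Lipschitz, and smooth with bounded derivatives. For $g\in\mathcal V$, put
$$\Xi(g)=\frac q\ell\int_{\mathbb R}\big\langle\mathcal F(y(\cdot+t)),g(\cdot+t)\big\rangle_{L^2(0,\ell)}\,dt .$$

As $Q\uparrow\mathrm{Id}$ and then $\ell\to\infty$, $\Xi(g)$ tends to $\langle\mathcal Y,g\rangle$ in mean square. This is clear for the linear part. For the other part, stationarity bounds the error by
$$\frac{|g|_{L^1}}\ell\int_0^\ell\big|\mathcal X(s)-\mathbb E[\mathcal X(s)\mid Qy]\big|_{L^2(\mathbb P)}\,ds,$$
which tends to $0$ by martingale convergence.

Fix $\ell$ and $Q$ so that $\Xi$ satisfies the strengthened (15). Translating $\mathcal V$ does not change the law of $\Xi$. We may therefore assume that its elements are supported in $(\ell,L)$ for some $L$.

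**Step 2: the drift.** Put $p^2=q/\ell$ and
$$a(s)=\frac{p^2\,\mathbf 1_{(0,\ell)}(s)}{2(1-p^2s)},\qquad\tilde a(s)=a(\ell-s),\qquad\alpha(s)=\exp\Big(-\int_{-\infty}^sa\Big).$$
Then $\sqrt{2a}\,\alpha=p$ on $(0,\ell)$.

For a speed $\Omega>0$, consider the operators on $H_1=H$ and $H_2=L^2((0,L);\mathbb R^3)$ given by
$$\mathcal A_1g=\Omega(g'-ag)-\frac g{T_1},\qquad\mathcal A_2g=\Omega(g'-\tilde ag)-\rho\,\Pi_{\mathcal V}g-\frac{g-\Pi_{\mathcal V}g}T .$$
They have cores $\mathcal C_c^\infty(\mathbb R)$ and $\mathcal C_c^\infty([0,L))$, and they generate exponentially contracting semigroups.

Inside these cores, choose increasing finite-dimensional spaces $H_i^K$ whose unions are again cores, with $\mathcal V\subset H_2^K$. Let $\mathcal A_i^K$ be the compression of $\mathcal A_i$ to $H_i^K$. The model is the following system on $H_1^K\times H_1^K\times H_2^K$:
$$\begin{aligned}dw&=(\mathcal A_1^K)^Tw\,dt+\sqrt2\,dB^1,\qquad\qquad d\tilde w=-s_0^{-1}\tilde w\,dt+\sqrt2\,d\tilde B^1,\\ dv&=\Big[(\mathcal A_2^K)^Tv+\Omega p\,\Pi_{H_2^K}\sqrt{2\tilde a}\;\mathcal F\big(\sqrt{2a}\,w/p\big)\Big]dt+\sqrt2\,dB^2 .\end{aligned}$$

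Since $\mathcal F$ is $1$-Lipschitz, the quadratic form of $R_b$ on a tangent vector $(w,\tilde w,v)$ is at least
$$\frac{|w|^2}{T_1}+\frac{|\tilde w|^2}{s_0}+\rho|\Pi_{\mathcal V}v|^2+\frac{|v-\Pi_{\mathcal V}v|^2}T+\Omega\big(|\sqrt a\,w|-|\sqrt{\tilde a}\,v|\big)^2. \tag{17}$$
So the drift is odd and regular. On tangent vectors $(0,0,v)$ with $v\in\mathcal V$, the form equals exactly $\rho|v|^2$, whatever the speed.

Choose $\vartheta$ with $\sin^2\vartheta=s_0/T$. Define the visible and hidden variables by
$$x=(\sin\vartheta\,w+\cos\vartheta\,\tilde w,\ \Pi_{\mathcal V}v),\qquad u=(\cos\vartheta\,w-\sin\vartheta\,\tilde w,\ v-\Pi_{\mathcal V}v).$$
Since $T_1\cos^2\vartheta+s_0\sin^2\vartheta=T$, Cauchy–Schwarz shows that (17) is at least $|u|^2/T$. This is where the gain from $T$ to $T_1$ occurs.

In the steady state, $w$ and $\tilde w$ are independent Gaussian vectors with covariances at most $T_1$ and $s_0$. So the first component of $x$ has $C_{\rm G}\le2s_0$.

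**Step 3: the law of $\Pi_{\mathcal V}v$.** For $g\in\mathcal V$, the stationary solution satisfies
$$\langle v_0,g\rangle=\Omega p\int_0^\infty\Big\langle\sqrt{2\tilde a}\,e^{t\mathcal A_2^K}g,\ \mathcal F\big(\sqrt{2a}\,w_{-t}/p\big)\Big\rangle dt+\sqrt2\int_{-\infty}^0\big\langle e^{-t\mathcal A^K_2}g,dB^2_t\big\rangle. \tag{18}$$
The process $w$ is a similar Wiener integral, and $\mathcal F$ depends on finitely many of its coordinates.

By the Trotter–Kato theorem [8], the compressed semigroups converge strongly as $K\to\infty$. They contract at a uniform exponential rate. So (18) converges in mean square to the same expression without $K$.

Next let $\Omega\to\infty$, after replacing $t$ by $t/\Omega$. The semigroup $e^{t\mathcal A_2/\Omega}$ converges in norm to that of $g\mapsto g'-\tilde ag$, which vanishes for $t\ge L$. It is therefore exponentially stable, uniformly for large $\Omega$. The last term of (18) has variance $O(1/\Omega)$. By the choice of $\tilde a$,
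$$\sqrt{2\tilde a}\,e^{t\mathcal A_2/\Omega}g\longrightarrow p\,g(\cdot+t)\mathbf 1_{(0,\ell)} .$$

For the first line, $e^{t\mathcal A_1}f=e^{-t/T_1}(\alpha f)(\cdot+\Omega t)/\alpha$. Hence, locally uniformly in $t\ge0$,
$$\mathbb E\big[\langle w_{t/\Omega},f\rangle\langle w_0,\tilde f\rangle\big]=2\int_0^\infty\big\langle e^{(r+t/\Omega)\mathcal A_1}f,e^{r\mathcal A_1}\tilde f\big\rangle dr\longrightarrow T_1\big\langle(\alpha f)(\cdot+t),\alpha\tilde f\big\rangle .$$
In other words, the coordinates of $w_{-t/\Omega}$ converge in law to those of $\alpha\,y(\cdot+t)$. Approximating the time integral by Riemann sums, we conclude that $\Pi_{\mathcal V}v_0$ converges in law to $\Xi$. For $\Omega$ and then $K$ large, we thus have
$$\kappa(b,\Psi)=\frac{\mathbb E\|\nabla^2\Psi(\Pi_{\mathcal V}v_0)\|^2}{\mathbb E|\nabla\Psi(\Pi_{\mathcal V}v_0)|^2}+\rho<\frac1{T_2}.$$

It remains to bound $C_{\rm G}(x)$. By (18), $\Pi_{\mathcal V}v_0$ is the sum of two centered vectors:

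- a Gaussian vector, coming from the noise and the linear part of $\mathcal F$, whose limiting covariance is at most $\eta^2T_1$;
- a bounded vector, for which the deterministic bound given by (18) converges to $\varepsilon_0(\sum_i|g_i|^2_{L^1})^{1/2}$.

By (16), $C_{\rm G}(\Pi_{\mathcal V}v_0)\le s_0$ for $\Omega$ and $K$ large. Hölder's inequality gives $C_{\rm G}(x)\le2s_0+s_0\le1/200$. ∎

## Appendix A. Folding white noise

*Proof of Lemma 9.* Write $y=(y^1,y^2)$. We fold $y^1$ block by block, and use $y^2$ to position the blocks. We identify $L^2(\mathbb R)$ with the first component of $H$. Fix a small $\delta>0$.

**Step 1: almost translation-invariant spaces.** Let $e_a(t)=\frac{\sin\pi(t-a)}{\pi(t-a)}$, for $a\in\mathbb Z$. The total squared mass of $e_1,\dots,e_m$ outside $(0,m)$ is $O(\ln m)$. So there are $m$-dimensional spaces $V_m\subset\mathcal C_c^\infty(0,m)$ with
$$\|\Pi_{V_m}-\Pi_{\operatorname{span}(e_1,\dots,e_m)}\|^2=o(m).$$
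By the sampling theorem, for real $t\in[0,n]$, the squared distance from $e_0(\cdot-t)$ to $\operatorname{span}(e_1,\dots,e_n)$ is at most $C/(1+\min(t,n-t))$.

Summing these bounds, we can choose $m$ and then $n$ so large that the following holds, with $\Pi=\Pi_{V_n}$. For every $m$-separated set of points $t\in[-m-1,n+1]$,
$$\|(\mathrm{Id}-\Pi)\Pi_E\|^2\le\delta n,\qquad E=\bigoplus_tV_m(\cdot-t). \tag{19}$$
Let $(g_i)$ and $(\phi_a)$ be orthonormal bases of $V_n$ and $V_m$. Put $w(t)=(\langle y^1,\phi_a(\cdot-t)\rangle)_{a\le m}$.

**Step 2: markers.** Let $k(s)=1/\cosh s$. Let $\mathcal E$ be the Hilbert space of distributions $y=f-f''$ with $f\in L^2(k\,ds;\mathbb R^2)$, equipped with the equivalent norms
$$|y|_t^2=\int k(s-t)|f(s)|^2ds .$$
It carries the white noise, and the embedding $H\subset\mathcal E$ is Hilbert–Schmidt. Over any $m$-separated set of points, $\sum_t|h|_t^2\le C|h|_H^2$.

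Put $\omega=\pi/(m+1)$ and $\phi_0(s)=\Lambda^{-1/2}\varphi(s/\Lambda)\cos\omega s$, where $\varphi$ is a fixed bump function. Define
$$c(t)=\langle y^2,\phi_0(\cdot-t)\rangle,\qquad Q_t=\int k(s-t)\,(c''+\omega^2c)^2(s)\,ds .$$
As $\Lambda\to\infty$, we have $\mathbb EQ_0\to0$. Moreover $c$ converges in law, locally in $\mathcal C^1$, to a sinusoid of frequency $\omega$ with non-zero amplitude and uniform phase.

To each zero $t$ of $c$, attach the weight
$$\chi_t=\chi^{(1)}(c'(t))\ \chi^{(2)}(Q_t)\ \chi^{(3)}(|y|_t^2)\ \chi^{(4)}(w'(t)).$$
The zeros with $\chi_t>0$ are called *markers*. The cutoffs are smooth, even and $[0,1]$-valued. They are chosen in the following order.

- $\chi^{(1)}$ vanishes near $0$ and equals $1$ outside a small neighbourhood of $0$.
- $\chi^{(2)}$ equals $1$ near $0$, and its support is so small that markers are always $m$-separated. This is possible because $\omega m<\pi$ and, by variation of constants, $c(t+s)=c'(t)\sin(\omega s)/\omega+O(s\sqrt{Q_t})$ for $0\le s\le m$.
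- $\Lambda$ is large, and $\chi^{(3)}$ has compact support and equals $1$ on a large interval.
- Given $\gamma>0$, $\chi^{(4)}$ is supported in a finite symmetric family of disjoint closed cubes of diameter at most $\gamma$. It equals $1$ with probability close to $1$ under the law of $w'(0)$.

Since $y^1$ is independent of the zeros, we can arrange that the expected number of markers in $[0,n]$ with $\chi_t=1$ is at least $(1-\delta)n/(m+1)$.

**Step 3: folding.** For each cube, choose orthonormal vectors $o_1,\dots,o_{m-1}\in\mathbb R^m$ orthogonal to its centre, with the same choice for opposite cubes. At a marker $t$, use the cube containing $w'(t)$ to define
$$g_{tj}=\sum_a(o_j)_a\phi_a(\cdot-t),\qquad f_{tj}=\langle y^1,g_{tj}\rangle=o_j\cdot w(t).$$
All the $g_{tj}$ are orthonormal.

Let $\psi$ be smooth, even and periodic, with $|\psi''|\le1$ and $(\psi'')^2$ of mean at least $1-\delta$. Let $\beta$ be a smooth cutoff, equal to $1$ on $[-m,n]$ and supported in $[-m-1,n+1]$. Summing over the markers and over $j$, set
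$$\mathcal X_0=\varepsilon\sum\chi_t\,\psi'(f_{tj}/\varepsilon)\,g_{tj},\qquad U=\varepsilon^2\sum\beta(t)\chi_t\,\psi(f_{tj}/\varepsilon),$$
$$A=\sum\beta(t)\chi_t\,\psi''(f_{tj}/\varepsilon)\,g_{tj}\otimes g_{tj}.$$
The map $\mathcal X_0$ is odd, commutes with translations and is $O(\varepsilon)$ in $L^\infty$. The maps $U$ and $A$ are even.

On the support of the weight, $|c'(t)|$ is bounded below and $|y|_t$ is bounded above. By the implicit function theorem, each marker is locally a smooth function of $y\in\mathcal E$, with derivatives of all orders bounded for the norm $|\cdot|_t$. The same holds for $\chi_t$, $f_{tj}$ and $g_{tj}$.

The derivative of $f_{tj}$ in the direction $h$ is
$$D_hf_{tj}=\langle h^1,g_{tj}\rangle+(o_j\cdot w'(t))\,D_ht=\langle h^1,g_{tj}\rangle+O(\gamma)|h|_t ,$$
with an implicit constant independent of $\gamma$. The choice of the $o_j$ thus makes the folds almost insensitive to the position of the block.

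In $D\mathcal X_0$ and $D^2U$, every term that does not contain $\psi''$ carries a factor $\varepsilon$. Put $\Phi=\Pi\mathcal X_0$. Differentiating along $H$, we obtain, uniformly in $y$,
$$\|D\mathcal X_0\|_{\rm op}\le1+o(1),\qquad\|D\Phi-\Pi A\|+\|D^2U-A\|=o(1), \tag{20}$$
as $\varepsilon\to0$ and then $\gamma\to0$.

Given $y^2$, each $f_{tj}$ has a density. By the Riemann–Lebesgue lemma and Step 2, $\mathbb E\|A\|^2\ge(1-3\delta)n$ for $m$ large and $\varepsilon$ small. Also $\|A\|_{\rm op}\le1$.

Let $A_0=\Pi A\Pi$. By (19),
$$\|A-A_0\|^2\le2\delta n,\qquad\mathbb E\|\Pi-A_0^2\|^2\le n-\mathbb E\|A_0\|^2\le5\delta n. \tag{21}$$

**Step 4: the test function.** On $V_n\times\mathcal E$, define the smooth even function
$$\Psi_0(x,\zeta)=\langle x,\zeta\rangle-U(\zeta)+\tfrac12\big\langle A_0(\zeta)\,(x-\Phi(\zeta)),\ x-\Phi(\zeta)\big\rangle .$$
At the point $(\Phi(y),y)$, we have $\nabla_x\Psi_0=\Pi y$, which has mean square $T_1n$. At the same point, the blocks of the Hessian along $V_n\times H$ are
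$$\nabla^2_{xx}\Psi_0=A_0,\qquad\nabla^2_{x\zeta}\Psi_0=\Pi-A_0D\Phi,\qquad\nabla^2_{\zeta\zeta}\Psi_0=D\Phi^TA_0D\Phi-D^2U .$$
The first has $\|A_0\|^2\le n$. By (20) and (21), the other two are within $C\sqrt{\delta n}$ of $\Pi-A_0^2$ and $A_0^3-A_0$. So they have mean square norm at most $C\delta n$, with $C$ universal.

Put $\lambda^2=1-2\eta^2$, $\mathcal X=\lambda\mathcal X_0$ and $\Psi(x,z)=\Psi_0(x/\lambda,z/\eta)$. For $\gamma$ and $\varepsilon$ small, properties 1 and 2 hold with $q^2=1-\eta^2/2$. At the point $(\Pi\mathcal X,\eta y)$,
$$\frac{\mathbb E\|\nabla^2\Psi\|^2}{\mathbb E|\nabla\Psi|^2}\le\frac{\lambda^{-4}+C\delta\eta^{-4}}{\lambda^{-2}\,T_1}<\frac1{T_2},$$
provided $\eta$ and then $\delta$ are small.

Finally, let $(\tilde g_j)$ be an orthonormal basis of $H$ in $\mathcal C_c^\infty$, and restrict the variable $z$ to the span of its first $N$ elements. The projections of $y$ onto these spans converge to $y$ in $\mathcal E$ almost surely. The Hessian of $\Psi$ is continuous, and it is bounded when $x$ is bounded. So the strict inequality persists for $N$ large. A wide radial cutoff makes $\Psi$ compactly supported and gives property 3. ∎
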